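\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Flow}{Flow}
\DeclareMathOperator{\Exp}{Exp}

\title{Embedding diffeomorphisms in flows: trees and twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

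\begin{abstract}
We consider the classical problem of recognizing the time-one maps of flows among the diffeomorphisms of a closed manifold.

We first show that, in every dimension at least two, the smooth diffeomorphisms which embed in a continuous flow form a complete analytic set. In fact no Borel set separates them from the diffeomorphisms that have no continuous root of any order.

We then move to flows generated by vector fields. In every dimension at least three and for every $1\leq r\leq\infty$, the time-one maps of $C^r$ vector fields form a complete analytic set. In particular, the image of the exponential map of the diffeomorphism group is not Borel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the descriptive complexity of the embedding problem for diffeomorphisms. A homeomorphism $f$ of a manifold $M$ \emph{embeds in a flow} if there is a continuous action $(\Phi_t)_{t\in\R}$ of the real line on $M$ with $\Phi_1=f$. The embedding problem asks for necessary and sufficient conditions for this to happen. In its differentiable form, the flow has to be generated by a vector field of prescribed regularity.

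The problem goes back at least to Fort \cite{Fort}, and its early history is surveyed in \cite{Utz}. It is well understood in dimension one \cite{Fort,Kopell}. In higher dimension, criteria have been found for particular classes of maps. For Morse--Smale diffeomorphisms this was done by Palis on surfaces \cite{Palis69}, and by Grines, Gurevich, Medvedev and Pochinka in dimension three \cite{GGMP}. Fixed point free homeomorphisms of the plane are studied in \cite{BLR,LORS}. Palis also proved that a $C^1$-generic diffeomorphism is not generated by a vector field \cite{Palis74}. No general criterion has been found, and we show that none can be expressed by a Borel condition.

Throughout, $M$ is a closed connected smooth manifold, \emph{smooth} means $C^\infty$, and $\Diff(M)$ is the Polish group of smooth diffeomorphisms of $M$. We write $\Flow(M)$ for the set of those that embed in a flow. A \emph{continuous root} of $f$ is a homeomorphism $R$ such that $R^n=f$ for some $n\geq2$. Our first result is proved in Section~\ref{sec:continuous}.

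\begin{theorem}\label{thm:A}
Suppose that $\dim M\geq2$. There is a continuous map $\tau\mapsto f_\tau$ from the space of trees on $\N$ to $\Diff(M)$ such that
\begin{enumerate}
\item if $\tau$ has an infinite branch, then $f_\tau$ embeds in a flow;
\item if $\tau$ has no infinite branch, then $f_\tau$ has no continuous root.
\end{enumerate}
In particular, $\Flow(M)$ is complete analytic.
\end{theorem}

Next, for $1\leq r\leq\infty$, let $\Exp^r(M)$ be the set of $f\in\Diff(M)$ which are the time-one map of a $C^r$ vector field. Thus $\Exp^\infty(M)$ is the image of the exponential map of the Lie group $\Diff(M)$. The flows of Theorem~\ref{thm:A} are not differentiable, and Section~\ref{sec:fields} uses a different construction to prove the following.

\begin{theorem}\label{thm:B}
Suppose that $\dim M\geq 3$ and $1\leq r\leq\infty$. Then $\Exp^r(M)$ is complete analytic.
\end{theorem}

We do not know whether Theorem~\ref{thm:B} holds on surfaces (see Section~\ref{sec:last}). In Section~\ref{sec:tame} we check that both problems are Borel on the circle. We also observe that the second one becomes Borel in every dimension when $C^r$ is replaced by a H\"older class $C^{r,\alpha}$ with $r$ finite. For continuous flows the picture is therefore complete.

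\begin{corollary}\label{cor:dichotomy}
If $\dim M=1$, then $\Flow(M)$ is Borel. If $\dim M\geq 2$, then it is complete analytic.
\end{corollary}

The closest earlier results that we know of concern roots and conjugacy. Beleznay \cite{Beleznay} showed that the maps $g\circ g$ form a complete analytic set of continuous self-maps of the interval. Gartside and Peji\'c \cite{GP} did the same for the squares in the homeomorphism group of the circle. Foreman and Gorodetski \cite{FG} obtained anti-classification theorems for the topological conjugacy of diffeomorphisms.

Both of our constructions start from a classical idea, the one behind Kopell's work \cite{Kopell} and the Mather invariant of an interval diffeomorphism (see \cite{EN}). The dynamics prescribes the flow at two places, and the two prescriptions need not agree. We put between these places a region which can absorb the disagreement exactly when a given tree has an infinite branch.

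\section{Preliminaries}

\subsection{Flows}

We write $\T=\R/\Z$ and $d=\dim M$. The time-one map of a vector field $X$ is denoted by $\exp X$. The flows on $M$ form a closed subset of the Polish space $C(\R,\Homeo(M))$, and $\exp$ is continuous from the Polish space of $C^r$ vector fields to $\Homeo(M)$. Hence $\Flow(M)$ and $\Exp^r(M)$ are analytic.

The torus $\T^{d-1}$ embeds in $\R^d$ as a two-sided hypersurface. So $M$ has an open subset diffeomorphic to $\R\times\T^{d-1}$, and therefore one diffeomorphic to $\R^2\times\T^{d-2}$. All our diffeomorphisms are compactly supported in one of these two sets, and are extended to $M$ by the identity.

The following observation is used repeatedly.

\begin{fact}\label{fact:limit}
Let $\varphi$ be a homeomorphism of an open interval without fixed points. A $\varphi$-invariant function with values in a metric space which has a limit at one end of the interval is constant.
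\end{fact}

Indeed, every full orbit of $\varphi$ accumulates at both ends.

Given compactly supported smooth vector fields $V_1,V_2,\dots$ on a Euclidean space, we call positive numbers $\varepsilon_i$ \emph{admissible coefficients} if
\[
\sum_i\varepsilon_i\|V_i\|_{C^i}\leq10^{-3}.
\]
In this case $\sum_{i\in E}\varepsilon_iV_i$ converges in the $C^\infty$ topology for every set $E$ of indices, and the sum depends continuously on $E$ for the product topology.

\subsection{Trees and intervals}

For descriptive set theory we follow \cite{Kechris}. Let $\Tr$ be the Polish space of non-empty trees on $\N$. A tree is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. An analytic set is \emph{complete analytic} if every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not Borel. The ill-founded trees form a complete analytic set \cite[(27.1)]{Kechris}, and we will reduce this set to ours.

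The two constructions share one system of intervals. A \emph{node} is a finite sequence $s$ of elements of $\N\times\{-1,1\}$, and $|s|$ is its length. We attach to each node a closed interval $J_s=[m_s-\ell_s,m_s+\ell_s]$ by setting $J_\emptyset=[0,1]$ and
\[
J_{s^\frown(k,\pm1)}=m_s\pm\ell_s\cdot\big[\tfrac12 4^{-k},\,4^{-k}\big].
\]
These intervals, as well as the corresponding nodes, are the \emph{children} of $s$. The \emph{gaps} of $s$ are the open intervals $m_s\pm\ell_s\cdot(4^{-k-1},\frac12 4^{-k})$. So $J_s$ is the disjoint union of its centre, its children and its gaps. Starting from either endpoint of $J_s$, children and gaps alternate and converge to the centre. Notice that
\begin{equation}\label{eq:ratio}
|x-m_s|\leq 2|I|\qquad\text{whenever $I$ is a child of $s$ and $x\in I$.}
\end{equation}

Given $\tau\in\Tr$, a node is \emph{alive} if the sequence of its first coordinates belongs to $\tau$, and \emph{dead} otherwise. Let $K_\tau$ be obtained from $[0,1]$ by removing the gaps of all nodes and the interior of $J_s$ for every dead node $s$. The next lemma is a form of Hurewicz's theorem that uncountability of compact sets is complete analytic \cite[(27.5)]{Kechris}.

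\begin{lemma}\label{lem:K}
The set $K_\tau$ is compact and nowhere dense, and it contains $0$ and $1$. It is uncountable if and only if $\tau$ is ill-founded.
\end{lemma}

\begin{proof}
The first assertion holds because the union of all gaps is dense in $[0,1]$. Suppose that $\tau$ is well-founded and $x\in K_\tau$. There is a longest living node $s$ with $x\in J_s$. Then $x$ is either $m_s$ or an endpoint of a dead child of $s$, so $K_\tau$ is countable.

If $\tau$ has an infinite branch, then each way of decorating it with signs gives a nested sequence of living intervals. Their intersection is a point of $K_\tau$, and different decorations give different points.
\end{proof}

\section{Continuous flows}\label{sec:continuous}

In this section $d\geq2$, $G=\T^{d-1}$ and $\one=(1,\dots,1)\in\R^{d-1}$. We work in $\R\times G$ with coordinates $(b,\theta)$, and we call $\{b\}\times G$ the \emph{level} $b$.

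\subsection{Twists that disagree}

Fix a smooth increasing bijection $\eta$ of $[0,1]$ all of whose derivatives vanish at $0$ and $1$, and let $v=(\eta,\eta^2,\dots,\eta^{d-1})$. Define a smooth map $\kappa:\R\to\R^{d-1}$, vanishing outside $[0,6]$, by
\[
\begin{array}{c|cccccc}
b\in&[0,1]&[1,2]&[2,3]&[3,4]&[4,5]&[5,6]\\ \hline
\kappa(b)&v(b)&\one&\one+v(b-2)&2\cdot\one&2\cdot\one-v(b-4)&\one-v(b-5)
\end{array}
\]
Put $L=[0,1]\cup[2,3]\cup[4,6]$. When the relevant value of $\eta$ is transcendental, the translation of $G$ by $\kappa(b)$ is minimal. This happens for a dense set of $b\in L$.

For $a\in[0,1]$, let $h_a$ be the diffeomorphism of $G$ which acts on each coordinate by $\theta_i\mapsto\theta_i+\frac a{10}\sin2\pi\theta_i$, and let $h=h_1$. If $h(\theta+w)-h(\theta)$ does not depend on $\theta$, then $\sin2\pi(\theta_i+w_i)-\sin2\pi\theta_i$ is constant for each $i$, so $w=0$ in $G$. In other words,
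\begin{equation}\label{eq:h}
\text{$h$ conjugates no non-trivial translation to a translation.}
\end{equation}

For each open interval $I$ which is a gap or the interior of some $J_s$, fix a smooth function that is positive on $I$ and zero elsewhere. Fix admissible coefficients for this family, and add up the terms corresponding to the intervals removed in the definition of $K_\tau$. This gives a smooth function $\xi^0_\tau\geq0$ which is positive exactly on $[0,1]\setminus K_\tau$. Let
\[
\xi_\tau(b)=\xi^0_\tau(b-1)+\xi_\tau^0(b-3)\qquad\text{and}\qquad g_\tau=\exp(\xi_\tau\partial_b).
\]

\begin{definition}[The first tree-to-diffeomorphism map]
For $\tau\in\Tr$, let
\[
f_\tau(b,\theta)=
\begin{cases}
\big(b,\ h(h^{-1}(\theta)+\kappa(b))\big)&\text{if }b\in[2,3],\\
\big(g_\tau(b),\ \theta+\kappa(b)\big)&\text{otherwise.}
\end{cases}
\]
\end{definition}

Both formulas agree with the identity to infinite order at the levels $2$ and $3$. So $f_\tau$ is a smooth diffeomorphism, and it depends continuously on $\tau$. Its support is $[0,6]\times G$. Theorem~\ref{thm:A} is the conjunction of the next two lemmas.

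\subsection{The devil takes the stairs}

\begin{lemma}
If $\tau$ is ill-founded, then $f_\tau$ embeds in a flow.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, the set $K_\tau$ carries a non-atomic probability measure $\mu$. Define a continuous function $a:\R\to[0,1]$ by
\[
a(b)=\mu\big((-\infty,b-1]\big)-\mu\big((-\infty,b-3]\big).
\]
It equals $1$ on $[2,3]$ and vanishes outside $[1,4]$. It is constant on each component of $\{\xi_\tau>0\}$, so $a\circ g_\tau=a$. Let $H$ be the homeomorphism $(b,\theta)\mapsto(b,h_{a(b)}(\theta))$.

The smooth vector field $X=\xi_\tau\partial_b+\kappa(b)\cdot\partial_\theta$ has compact support, and $\exp X(b,\theta)=(g_\tau(b),\theta+\kappa(b))$. We have $H\circ\exp X\circ H^{-1}=f_\tau$. Over $[1,2]\cup[3,4]$ this holds because $\kappa$ is integral there and $a\circ g_\tau=a$, and elsewhere it is the definition of $f_\tau$. Hence $H\circ\exp(tX)\circ H^{-1}$ is the required flow.
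\end{proof}

\begin{lemma}
If $\tau$ is well-founded, then $f_\tau$ has no continuous root.
\end{lemma}

\begin{proof}
Write $f=f_\tau$ and suppose that $R^n=f$ with $n\geq2$. Then $R$ commutes with $f$, so it preserves the support $[0,6]\times G$.

We first show that $R$ preserves every level $b\in L$. The infinite minimal sets of $f$ lie in these levels, where $f$ is conjugate to a translation. So the minimal sets homeomorphic to $G$ are exactly the levels on which $f$ is minimal, and $R$ permutes them. By density, there is a homeomorphism $\pi$ of $L$ such that $R$ maps the level $b$ onto the level $\pi(b)$.

One level separates two others in $[0,6]\times G$ if and only if it lies between them, so $\pi$ is monotone. If it were decreasing, it would map $(4,6)$ onto $(0,1)$. This is impossible, since $f$ is the identity on the level $5$ and on no level $b\in(0,1)$. So $\pi$ is increasing. As $\pi^n$ is the identity, so is $\pi$.

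Let $R_b(\theta)$ be the $G$-coordinate of $R(b,\theta)$. A homeomorphism of $G$ commuting with a minimal translation is a translation. By density and continuity, $R_1$ and $R_4$ are translations. For the same reason, $h^{-1}R_bh$ is a translation for every $b\in[2,3]$, say by $w(b)$, where $w:[2,3]\to\R^{d-1}$ is chosen continuous. Since $R^n=f$, the map $nw-\kappa$ takes integer values, so it is constant. Therefore
\begin{equation}\label{eq:w}
w(3)-w(2)=\tfrac1n\one\notin\Z^{d-1}.
\end{equation}

Now $R$ preserves $[1,2]\times G$, and on this set $f(b,\theta)=(g_\tau(b),\theta)$. So for fixed $\theta$, the continuous map $b\mapsto R_b(\theta)$ is $g_\tau$-invariant on $[1,2]$. By Fact~\ref{fact:limit}, it is constant on each component of $[1,2]\setminus(1+K_\tau)$. As $K_\tau$ is countable, the image of this map is countable and connected, hence a single point. Thus $R_2=R_1$, and in the same way $R_3=R_4$.

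So $R_2$ and $R_3$ are translations. By \eqref{eq:h}, both $w(2)$ and $w(3)$ lie in $\Z^{d-1}$, which contradicts \eqref{eq:w}.
\end{proof}

\section{Vector fields}\label{sec:fields}

We now prove Theorem~\ref{thm:B}. Fix $d\geq3$ and $1\leq r\leq\infty$, and for each node $s$ put
\[
p_s=\min(r,|s|+1).
\]
We first associate with $\tau$ a vector field $Z$ on the plane, tangent to a system of curves $\Gamma$. Along each of these curves, a vector field commuting with $Z$ is a constant multiple of $Z$. Each living node $s$ contributes a zero of $Z$ of order $p_s$, which compares the constants on its two sides. If $\tau$ is well-founded, all the constants are forced to be equal, whereas along an infinite branch they can jump. We then use an extra circle to build a diffeomorphism whose generators require such a jump.

\subsection{Posts, arches and cups}

We use coordinates $(x,y)$ in the plane. The \emph{box} of a node $s$ of length $n$ is $J_s\times[2^{-n-1},2^{-n}]$. The \emph{window} $P_s$ is the open rectangle concentric with the box, with half its width and a fifth of its height. The windows are pairwise disjoint.

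We fix the following smooth compact arcs, called \emph{pieces}. Each of them is vertical near its two endpoints.
\begin{itemize}
\item The two \emph{posts} of $s$ are the vertical sides of its box.
\item For each gap $I$ of $s$ there is an \emph{arch} of $s$, lying over $\overline I$. Its two legs are vertical segments over the endpoints of $I$, rising from the bottom of the box to two thirds of its height. They are joined at the top by an arc which stays between two thirds and five sixths of the height of the box.
\item The \emph{cup} of $s$ joins the two upper corners of the box. It lies in the upper third of the box and has no other point on the top side.
\item The \emph{roof} $e_0$ joins $(0,1)$ to $(1,1)$ and is otherwise contained in $[0,1]\times(1,2]$. It meets the line $x=\frac12$ only at $q_0=(\frac12,2)$, where it is horizontal.
\end{itemize}

Given $\tau$, the \emph{present} pieces are the roof, the posts and arches of the living nodes, and the cups of the dead children of living nodes. Let $\Gamma$ be their union.

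The lower endpoints of the posts and arches of $s$ are exactly the upper corners of the boxes of its children. Hence every endpoint of a present piece is an endpoint of exactly one other present piece. We call these points \emph{joints}.

Say that two pieces are \emph{compatible} if they are both present for some tree. Distinct compatible pieces meet only at joints. Moreover, each piece is at positive distance from the union of the pieces compatible with it that it does not meet.

We can therefore choose for every piece $e$, independently of $\tau$, a thin connected open neighbourhood $N_e\subseteq(-1,2)\times(0,3.1)$ and a smooth vector field $V_e$ compactly supported in $N_e$, with the following properties.
\begin{enumerate}[label=(V\arabic*)]
\item $V_e$ is tangent to $e$. It has finitely many zeros on $e$, all of which are hyperbolic saddles.
\item If $e\neq e'$ are compatible, then $N_e\cap N_{e'}$ is contained in small closed discs around their common joints. In such a disc, both pieces are vertical, $V_e$ is a non-positive multiple of $\partial_y$, and $V_e$ does not vanish on $e$.
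\item\label{V3} $N_e$ meets $P_s$ only if $e$ is an arch of $s$. If $e$ is an arch of $s$, then the projection of $N_e$ to the $x$-axis misses the middle third of every child of $s$, and on $e\cap\overline{P_s}$ the field $V_e$ is a positive multiple of $(x-m_s)^{p_s}\partial_y$.
\item The only zero of $V_{e_0}$ on the roof is $q_0$. The set $N_{e_0}$ also contains the segment $\{\frac12\}\times[2,3]$. The field $V_{e_0}$ is a non-positive multiple of $\partial_y$ on $\{\frac12\}\times[2,\infty)$, and does not vanish on $\{\frac12\}\times(2,3]$.
\end{enumerate}
To obtain $V_e$, take tubular coordinates $(t,v)$ along $e$ and a function $a(t)$ with simple zeros and the prescribed signs. Use $a(t)\partial_t-a'(t)v\partial_v$ near the zeros of $a$ and $a(t)\partial_t$ away from them, and cut off. For the roof, also prolong the field along the vertical segment, taken as a stable separatrix of $q_0$.

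Since $V_e$ points downwards at both ends of $e$, every piece other than a post contains a saddle.

For every node $s$, fix a smooth function $\chi_s\geq0$, compactly supported in $P_s$ and equal to $1$ near the centre of $P_s$. Let
\[
V_s=(x-m_s)^{p_s}\chi_s\,\partial_y .
\]
Fix also a smooth function $w:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For an interval $I$, put $w_I(x)=w((x-\min I)/|I|)$. The $j$-th derivative of $w_I$ is supported in $I$ for $j\geq1$, and it is $O(|I|^{-j})$. By \eqref{eq:ratio} and the Leibniz rule,
\begin{equation}\label{eq:C}
C_s=\sup\big\{\|w_IV_s\|_{C^{p_s}} : I\text{ is a child of }s\big\}<\infty .
\end{equation}
This uniformity in $I$ is what will allow us to follow an arbitrary branch.

Finally, fix a smooth function $\lambda:\R^2\to[0,1]$ which equals $1$ on the disc around the joint $(0,1)$ and has compact support in $\{x<\frac12,\ y<\frac32\}$.

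Choose admissible coefficients $\varepsilon_e,\varepsilon_s$ for the countable family of all the $V_e$ and $V_s$. Take them so small that
\[
\varepsilon_sC_s\leq2^{-|s|}\qquad\text{and}\qquad|\gamma^0|\leq\tfrac12,\quad\text{where }\gamma^0=\varepsilon_{e_0}\,d\lambda(V_{e_0}).
\]
Given $\tau$, let
\[
Z^0=\sum_{e\text{ present}}\varepsilon_eV_e+\sum_{s\text{ alive}}\varepsilon_sV_s .
\]
This smooth vector field depends continuously on $\tau$ and is tangent to $\Gamma$. No cancellation occurs along $\Gamma$, so its zeros on $\Gamma$ are exactly the saddles of the present pieces. Near each of them, $Z^0$ equals the corresponding $\varepsilon_eV_e$ and $\gamma^0$ vanishes. On $\Gamma$, the function $\gamma^0$ vanishes off the left half of the roof.

\subsection{One twist, two copies}

Let $\iota(x,y)=(x,6-y)$, and set
\[
Z=Z^0-\iota_*Z^0,\qquad\gamma=\gamma^0-\gamma^0\circ\iota .
\]
Then $Z$ is supported in $Q=[-1,2]\times[0,6]$. Let $S$ be the segment from $q_0$ to $q_1=\iota(q_0)$. Its interior is an orbit of $Z$ going from the saddle $q_1$ to the saddle $q_0$.

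Fix a compactly supported smooth function $\rho$ on the plane which equals $1$ on $Q\cap\{y\leq2.6\}$ and $0$ on $Q\cap\{y\geq3.4\}$. For $|a|\leq1$ and $p\in\R^2$, let
\[
\varphi_a=\exp\Big(\frac{Z}{1+a\gamma}\Big),\qquad
\bar\rho(p)=\int_{-1}^0\rho\big(\exp(tZ)(p)\big)\,dt .
\]
From now on $G=\T^{d-2}$, and $\mathbf e$ is the first basis vector of $\R^{d-2}$. For $\theta\in G$ we write $\sigma(\theta)=\sin2\pi\theta_1$ and $\sigma'(\theta)=2\pi\cos2\pi\theta_1$.

\begin{definition}[The second tree-to-diffeomorphism map]
For $\tau\in\Tr$, let $F_\tau$ be the diffeomorphism of $\R^2\times G$ obtained by applying first $(p,\theta)\mapsto(\varphi_{\sigma(\theta)}(p),\theta)$ and then $(p,\theta)\mapsto(p,\theta+\bar\rho(p)\mathbf e)$.
\end{definition}

The map $F_\tau$ is smooth, is supported in a fixed compact set, and depends continuously on $\tau$. Since $|Z|\leq2\cdot10^{-3}$, we have
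\begin{equation}\label{eq:F}
F_\tau(p,\theta)=(\varphi_{\sigma(\theta)}(p),\theta)\qquad\text{for $p\in Q$ with $y\leq2.4$ or $y\geq3.6$.}
\end{equation}

\subsection{With a branch}

\begin{lemma}\label{lem:with}
If $\tau$ is ill-founded, then $F_\tau\in\Exp^r(M)$.
\end{lemma}

\begin{proof}
Decorate an infinite branch of $\tau$ with alternating signs, and let $s_n$ be the resulting node of length $n$. The intervals $J_{s_n}$ shrink to a point $z$. Because the signs alternate, $z$ is not an endpoint of any $J_s$. It lies in no gap and in no dead interval either. So every present piece other than the roof lies strictly on one side of the line $x=z$. The same is true of $P_s$ when $s$ is not one of the $s_n$.

Let $\Omega$ be the union of the sets $N_e$ with $e$ present and the windows $P_s$ with $s$ alive. Define $u:\Omega\to[0,1]$ as follows.
\begin{itemize}
\item On $N_{e_0}$, let $u=\lambda$.
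\item On $P_{s_n}$, let $u=w_{J_{s_{n+1}}}(x)$.
\item On each remaining $N_e$ or $P_s$, let $u=1$ if $e$, respectively $P_s$, lies to the left of the line $x=z$, and $u=0$ otherwise.
\end{itemize}
These prescriptions agree near the joints by the choice of $\lambda$, and in the windows by \ref{V3}. So $u$ is smooth on $\Omega$. Extend it by $0$ to the plane.

Off $N_{e_0}$, the function $u$ is locally constant on $\Omega$, except at points of windows where $u$ depends only on $x$ and $Z$ is vertical. Hence $du(Z)=\gamma$ at every point of $\{y\leq3\}$ where $Z\neq0$.

The field $uZ$ is the sum of $\lambda\varepsilon_{e_0}V_{e_0}$, of a subseries of the series defining $Z^0$, and of
\[
\sum_n\varepsilon_{s_n}w_{J_{s_{n+1}}}V_{s_n}.
\]
The $n$-th term of this last series is smooth, and its $C^{\min(r,n+1)}$ norm is at most $2^{-n}$ by \eqref{eq:C}. So $uZ$ is of class $C^r$, and so is the compactly supported vector field
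\[
X=\frac{1-\sigma'u}{1+\sigma\gamma}\,Z+\rho\,\partial_{\theta_1}.
\]

We claim that $\exp X(p,\theta)=F_\tau(p,\theta)$ for all $(p,\theta)$. This is clear if $Z(p)=0$. Otherwise $p=(x,y)\in Q$. As the coefficient of $Z$ in $X$ is bounded by $15$, the projection to the plane of the trajectory of $(p,\theta)$ stays on the $Z$-orbit of $p$. It moves by less than $0.1$ in unit time. We distinguish three cases.

If $y\geq3.6$, then $X=Z/(1+\sigma\gamma)$ along the trajectory, and the claim follows from \eqref{eq:F}. If $2.4\leq y\leq3.6$, then $\gamma=0$ and $X=Z+\rho\,\partial_{\theta_1}$ along the trajectory, and the claim follows from the definition of $\bar\rho$.

Suppose finally that $y\leq2.4$, and parametrize the $Z$-orbit of $p$ by its time $t$. Along the trajectory, $\theta_1$ moves at unit speed and $(1+\sigma\gamma)\dot t=1-\sigma'u$. Since $du/dt=\gamma$, this says that $t+\sigma u$ grows at unit speed. After one unit of time, $\theta$ is back to its initial value and $t+\sigma(\theta)u$ has increased by $1$. But $t+\sigma(\theta)u$ is a time parameter for the field $Z/(1+\sigma(\theta)\gamma)$. So the trajectory ends at $(\varphi_{\sigma(\theta)}(p),\theta)$, in agreement with \eqref{eq:F}.
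\end{proof}

\subsection{And without one}

\begin{lemma}\label{lem:without}
If $\tau$ is well-founded, then $F_\tau\notin\Exp^r(M)$.
\end{lemma}

\begin{proof}
Write $F=F_\tau$, and suppose that $F=\exp X$ for a $C^r$ vector field $X$ on $M$. The flow $(\Phi_t)$ of $X$ commutes with $F$, so $F_*X=X$.

An infinite chain of consecutive posts would give an infinite branch of $\tau$, and every other piece contains a saddle. So the saddles cut $\Gamma$ into open arcs, each of which is an orbit of $Z$ with a saddle at both ends. We call these arcs \emph{edges}. The same applies to $\iota(\Gamma)$.

\smallskip
\emph{Step 1: tangency.} Let $q$ be a saddle on $\Gamma\cup\iota(\Gamma)$. Near $\{q\}\times G$ we have $F=\exp Z\times\mathrm{id}$. So $\{q\}\times G$ is a connected component of the set of fixed points of $F$, and it is therefore invariant under $(\Phi_t)$.

Let $W$ be a local stable manifold of $q$. Then $W\times G$ consists of the points whose forward $F$-orbit stays close to $\{q\}\times G$. We have $F^k\Phi_t=\Phi_tF^k$, and $\Phi_t$ is uniformly close to the identity for small $t$. So for small $t$, the map $\Phi_t$ sends a neighbourhood of $\{q\}\times G$ in $W\times G$ into $W\times G$. Hence $X$ is tangent to $W\times G$ near $\{q\}\times G$. The same holds for the unstable manifold.

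Since $X$ is $F$-invariant, it follows that $X$ is tangent to $E\times G$ for every edge $E$. It also follows that $X$ is tangent to $S\times G$ and to its boundary.

\smallskip
\emph{Step 2: one of the two copies turns.} By Step 1, the flow preserves $S\times G$. Lift it to $S\times\R^{d-2}$. The time-one map of the lifted flow is a lift of $F$. As $\bar\rho(q_0)=1$ and $\bar\rho(q_1)=0$, it acts on the two boundary components by integer translations which differ by $\mathbf e$. So on one of $\{q_0\}\times G$ and $\{q_1\}\times G$, the coordinate $\theta_1$ makes at least one full turn along a trajectory. The derivative $X\sigma$ is then non-zero at some point of that torus.

The two copies are mirror images of each other up to the sign of $Z$, and this sign plays no role below. We may thus assume that
\[
\delta=(X\sigma)(q_0,\theta)\neq0
\]
for some $\theta\in G$, which we now fix. Let $Y(p)$ be the planar component of $X(p,\theta)$. This is a $C^r$ vector field on the plane. By Step 1, it vanishes at the saddles, and on the edges of $\Gamma$ we can write $Y=cZ$ for a function $c$. At a saddle, $Z$ has a simple zero along the smooth curve $\Gamma$. As $Y$ is $C^1$, the function $c$ extends continuously through each saddle.

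\smallskip
\emph{Step 3: $c$ is constant, except for one jump.} Let $E$ be an edge of $\Gamma$ and let $t$ be a time parameter for $Z$ on $E$.

Suppose first that $E$ does not contain the left half of the roof. Then $\gamma=0$ on $E$, so $t\circ F=t+1$ on $E\times G$ by \eqref{eq:F}. Therefore the function $Xt$ is $F$-invariant. On $E\times\{\theta\}$ it equals $c$, so $c$ is constant on $E$ by Fact~\ref{fact:limit}.

Now let $E$ be the edge which starts at $q_0$ and runs down the left half of the roof. Let $\Lambda:E\to[0,1]$ be equal to $\lambda$ on the roof and to $1$ on the rest of $E$. Then $d\Lambda/dt=\gamma$, so $T=t+\sigma\Lambda$ satisfies $T\circ F=T+1$ on $E\times G$. We also have $\sigma\circ F=\sigma$ there. So both $X\sigma$ and $XT$ are $F$-invariant. By Fact~\ref{fact:limit}, $X\sigma=\delta$ on $E\times\{\theta\}$, and on this set
\[
XT=(1+\sigma\gamma)\,c+\delta\Lambda .
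\]
By Fact~\ref{fact:limit} again, this function is constant, with value $c(q_0)$. At the joint $(0,1)$ we have $\gamma=0$ and $\Lambda=1$, so $c(0,1)=c(q_0)-\delta$. On the other hand $c(1,1)=c(q_0)$ by the first case. Thus
\begin{equation}\label{eq:jump}
c(1,1)-c(0,1)=\delta\neq0 .
\end{equation}
Together, the two cases also show that $c$ is constant on every present piece other than the roof.

\smallskip
\emph{Step 4: no jump is possible.} Let $s$ be the empty node or a child of a living node. Let $c^-(s)$ and $c^+(s)$ be the values of $c$ at the left and right upper corners of its box. As $\tau$ is well-founded, we can prove that $c^-(s)=c^+(s)$ by induction, assuming the equality for the children of $s$ when $s$ is alive.

If $s$ is dead, then the two corners are joined by the cup of $s$, and we are done.

Suppose that $s$ is alive. Its left post leads to its leftmost child. The value of $c$ is the same at both upper corners of each child, and consecutive children are joined by an arch. So $c=c^-(s)$ on all the arches of $s$ to the left of $m_s$. Likewise $c=c^+(s)$ on all those to the right.

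Let $\psi(x)$ and $\zeta(x)$ be the vertical components of $Y$ and $Z$ along the horizontal line through the centre of $P_s$. This line meets the legs of the arches at points which converge to the centre from both sides. So each of the two functions $\psi-c^\pm(s)\zeta$ vanishes along a sequence of distinct points converging to $m_s$. These functions are of class $C^{p_s}$, hence their derivatives of order at most $p_s$ vanish at $m_s$. Subtracting, we get
\[
\big(c^+(s)-c^-(s)\big)\,\zeta^{(p_s)}(m_s)=0 .
\]
The series defining $Z$ converges in the $C^\infty$ topology, and each of its terms other than $\varepsilon_sV_s$ vanishes near the centre of $P_s$. So $\zeta^{(p_s)}(m_s)=\varepsilon_s\,p_s!\neq0$, and $c^+(s)=c^-(s)$.

For the empty node this gives $c(0,1)=c(1,1)$, contradicting \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The set $\Exp^r(M)$ is analytic. By Lemmas~\ref{lem:with} and~\ref{lem:without}, its preimage under the continuous map $\tau\mapsto F_\tau$ is the set of ill-founded trees.
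\end{proof}

\section{Tame cases}\label{sec:tame}

We now record some situations in which the embedding problem is Borel. They follow readily from classical results, and they mark the limits of the two main theorems. We use the Arsenin--Kunugui theorem: if a Borel subset of a product of two Polish spaces has $\sigma$-compact sections, then its projection is Borel \cite[(18.18)]{Kechris}.

\begin{proposition}\label{prop:holder}
Let $M$ have any dimension.
\begin{enumerate}
\item Let $1\leq r<\infty$ and $0<\alpha\leq1$. The time-one maps of $C^{r,\alpha}$ vector fields form an $F_\sigma$ subset of $\Diff(M)$. The same holds for Lipschitz vector fields.
\item For $1\leq r\leq\infty$, the elements of $\Exp^r(M)$ which have a dense orbit form a Borel set.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Arzel\`a--Ascoli theorem, a closed ball for the $C^{r,\alpha}$ norm or the Lipschitz norm is compact for uniform convergence. On such a ball, $\exp$ is continuous for this topology. So the time-one maps form a $\sigma$-compact subset of $\Homeo(M)$.

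(2) Having a dense orbit is a $G_\delta$ condition. If $f$ has a dense orbit, then a continuous $f$-invariant vector field is determined by its value at one point of that orbit. So $\{X:\exp X=f\}$ is a closed subset of a finite-dimensional space, and the Arsenin--Kunugui theorem applies.
\end{proof}

For the circle we need Kopell's lemma \cite{Kopell}. It states that if a $C^2$ diffeomorphism of $[0,1)$ has no interior fixed point, then any $C^1$ diffeomorphism of $[0,1)$ which commutes with it and has an interior fixed point is the identity.

\begin{proposition}\label{prop:circle}
The sets $\Flow(\T)$ and $\Exp^r(\T)$, for $1\leq r\leq\infty$, are Borel.
\end{proposition}

\begin{proof}
We need only consider orientation-preserving maps. A flow on $\T$ without rest points is conjugate to a flow of rotations, and every increasing homeomorphism of an interval embeds in a flow \cite{Fort}. So $f\in\Flow(\T)$ if and only if $f$ has a fixed point or is topologically conjugate to a rotation. The latter means that $\{f^k:k\in\Z\}$ is equicontinuous. Both conditions are Borel.

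The diffeomorphisms of finite order form an $F_\sigma$ set. They are smoothly conjugate to rotations, so they belong to $\Exp^r(\T)$. By the Arsenin--Kunugui theorem, it remains to see that a map $f=\exp X$ of infinite order has only countably many generators $X'$.

If $X$ has no zero, then $f$ is minimal, so the invariant function $X'/X$ is a constant $c$. Only countably many $c$ satisfy $\exp((c-1)X)=\mathrm{id}$.

If $X$ has a zero, then so does $X'$, and both vanish exactly at the fixed points of $f$. On a complementary interval, the flow of $X$ is transitive. By Kopell's lemma, for each $t$ there is a unique $t'$ such that $\exp(tX')=\exp(t'X)$ on that interval. The map $t\mapsto t'$ is continuous and additive, and it fixes $1$. Hence $X'=X$.
\end{proof}

Corollary~\ref{cor:dichotomy} follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:circle}.

\section{Final remarks and questions}\label{sec:last}

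Our reductions take their values in $\Diff(M)$, so the corresponding subsets of $\Homeo(M)$ and of the groups of $C^k$ diffeomorphisms are complete analytic as well.

The use of two constructions could not have been avoided. By Proposition~\ref{prop:holder}, there is an $F_\sigma$ set between $\Exp^1(M)$ and $\Flow(M)$. So no Borel map can send the ill-founded trees into $\Exp^1(M)$ and the well-founded ones outside $\Flow(M)$. For the same reason, the reduction of Section~\ref{sec:fields} has to depend on $r$.

That reduction uses two dimensions for the curves and one for the twist. This leaves one case undecided.

\begin{question}
Let $M$ be a closed surface and $1\leq r\leq\infty$. Is $\Exp^r(M)$ Borel?
\end{question}

All our diffeomorphisms have many fixed points. For vector fields, some failure of transitivity is necessary by Proposition~\ref{prop:holder}, but that argument says nothing about continuous flows.

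\begin{question}
Is embeddability in a continuous flow a Borel property of minimal homeomorphisms of a closed manifold? Is it a Borel property of fixed point free homeomorphisms of the plane?
\end{question}

Finally, both constructions rely on flat functions.

\begin{question}
Does Theorem~\ref{thm:A} hold for real-analytic diffeomorphisms?
\end{question}

\end{document}
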